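\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Removing One Spin Can Destroy the Gibbs Property:\\
Effective Hamiltonians in the Low Temperature Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Non-Locality of the Effective Hamiltonian}

We show that tracing one spin out of a two-dimensional quantum Gibbs state can couple distant spins with a strength proportional to the volume. Section \ref{sec problem} describes the problem, the earlier work and our three theorems. Section \ref{sec kron} collects facts about logarithms of Kronecker products and of marginals. Section \ref{sec model} defines the model. Section \ref{sec rate} derives the lower bound on which all three theorems rest. Sections \ref{sec pf1}, \ref{sec pf2} and \ref{sec pf3} prove Theorems \ref{thm box}, \ref{thm infinite} and \ref{thm chain}, in that order. Section \ref{sec misc} records which hypotheses are needed and two extensions.

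\subsection{The Problem and the Results}
\label{sec problem}

Let each site of a finite set $\Lambda$ carry a copy of $\mathbb{C}^q$. Let $H$ be a sum of local terms, and let $\rho=\e^{-\beta H}/\tr\e^{-\beta H}$. Write $\rho_{-W}$ for the marginal obtained by tracing out the sites in $W$. Operators are extended to $\Lambda$ by Kronecker products with identities, and $\|\cdot\|$ is the operator norm. Up to a constant, $-\beta^{-1}\log\rho_{-W}$ is the \emph{effective Hamiltonian}, also called the entanglement Hamiltonian or the Hamiltonian of mean force. Is it again local, and does it differ from $H$ only near $W$?

Bilgin and Poulin (2010) and Burke, Nakerst, and Haque (2024) gave evidence that it is. Kuwahara, Kato, and Brand\~ao (2020) stated a theorem to this effect at high temperature. Bluhm, Capel, and P\'erez-Hern\'andez (2024) report a flaw in that proof, establish locality under a commutation hypothesis, and ask which non-commuting systems have the property. For finite-range chains and marginals on intervals, locality holds at every temperature (Kuwahara (2024); Scalet et al.\ (2025) Proposition 1). Kuwahara (2024) lists stronger locality estimates among his open problems, and Scalet et al.\ (2025) record the non-commuting case in higher dimensions as open. Versions of the property are hypotheses for the algorithms of Scalet et al.\ (2025) and Hakoshima, Iwaki, and Yoshioka (2026).

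If $W$ is large, locality can fail at low temperature even for classical spins, because the removed spins may undergo a phase transition (van Enter, Fern\'andez, and Sokal (1993)). That obstruction is absent when $W$ is bounded, and we take $W$ to be a single site $b$. In this case locality is exact for commuting Hamiltonians. It also holds on average for non-commuting ones, in the following sense. Put
\[
\mathcal{I}_{by}:=\log\rho-\log\rho_{-b}-\log\rho_{-y}+\log\rho_{-\{b,y\}}.
\]
Then $\tr(\rho\,\mathcal{I}_{by})$ is the conditional mutual information of $b$ and $y$ given the other sites. It decays exponentially in their distance, at every temperature and in every dimension (Chen and Rouz\'e (2025); see also Yang (2026)). For Markov properties of large regions at high temperature, see Bakshi, Liu, Moitra, and Tang (2025) and Kim, Yang, and Lee (2026). To our knowledge, the statement in operator norm at general temperature was undecided in two dimensions, even for one site. We prove that it is false.

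We start from the idea of Hafner, Linton, and Tang (2018). The matrix logarithm turns a Kronecker product into a Kronecker sum, so a multiplicative structure becomes a linear restriction whose fit is measured by a minimum distance. The linear restriction relevant here is that no term involves both of two given sites $x$ and $y$. Define
\[
\Delta_{xy}(X):=\min\big\{\|X-X'-X''\|:\ X'\text{ acts trivially on }x,\ X''\text{ acts trivially on }y\big\}.
\]
For every decomposition $X=\sum_W\Phi_W$ with $\Phi_W$ supported on $W$,
\begin{equation}
\label{eqn any interaction}
\sum_{W\ni x,y}\|\Phi_W\|\geq\Delta_{xy}(X).
\end{equation}
Locality would make $\Delta_{xy}(\log\rho_{-b})$ small for distant $x$ and $y$, uniformly in $\Lambda$. Instead it can have the largest possible order.

\begin{theorem}
\label{thm box}
There are a translation invariant nearest-neighbour Hamiltonian on $\mathbb{Z}^2$, with $q=625$ and terms of norm one, and constants $c,L_0>0$ with the following property. Let $\beta\geq10^6$, $L\geq L_0$, $\Lambda=\Lambda_L:=\{-L,\ldots,L\}^2$ with free boundary conditions, and $b=0$.
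\begin{enumerate}[(i)]
\item For all distinct sites $x,y\in[1,L/4]\times[-L/4,L/4]$,
\[c\beta|\Lambda|\leq\Delta_{xy}(\log\rho_{-b})\leq2\beta|\Lambda|.\]
\item For all sites $y$ with $0<\|y\|_\infty\leq L/4$,
\[c\beta|\Lambda|\leq\|\mathcal{I}_{by}\|\leq8\beta|\Lambda|.\]
\end{enumerate}
\end{theorem}

In infinite volume, an interaction is a family of Hermitian operators $\Phi_W$ supported on finite sets $W$. Call it \emph{summable} if $\sum_{W\ni x}\|\Phi_W\|<\infty$ for each $x$. Call a state $\omega$ \emph{Gibbs for $\Phi$} if, for every local operator $A$,
\begin{equation}
\label{eqn eeb}
\sum_W\omega\big(A^*[\Phi_W,A]\big)\geq\omega(A^*A)\log\frac{\omega(A^*A)}{\omega(AA^*)}.
\end{equation}
The temperature is absorbed into $\Phi$. When $\Phi$ generates a dynamics, its KMS states satisfy (\ref{eqn eeb}) (Bratteli and Robinson (1997) Theorem 5.3.15).

\begin{theorem}
\label{thm infinite}
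Let $\omega$ be any KMS state of the Hamiltonian of Theorem \ref{thm box} at inverse temperature $\beta\geq10^6$. The restriction of $\omega$ to $\mathbb{Z}^2\setminus\{0\}$ is not Gibbs for any summable interaction.
\end{theorem}

The locality theorem for chains also fails once finite range is relaxed to stretched exponential decay.

\begin{theorem}
\label{thm chain}
For every $\kappa\in(0,1)$ there are $c,\beta_0>0$ with the following property. For infinitely many $N$ there are a chain of $N$ sites with $q=625$, a Hamiltonian with pair terms $\|h_{vv'}\|\leq\exp(1-|v-v'|^\kappa)$, and a site $b$ such that
\[\Delta_{xy}(\log\rho_{-b})\geq c\beta N,\qquad\|\mathcal{I}_{by}\|\geq c\beta N\]
whenever $\beta\geq\beta_0$ and $b<x<y\leq b+N/(4\log N)$.
\end{theorem}

We borrow two further ideas. Bouch (2015) showed that imaginary-time evolution can diverge in two dimensions, using lattice trees that can be grown in factorially many orders. Lemma \ref{lemma tree} is a version of his combinatorial result. Our Hamiltonian is a branching form of the clock of Feynman (1985). The new step is Lemma \ref{lemma valley}. It produces a vector on which a measurement at $b$ raises the mean energy by an amount of volume order, with a probability that outweighs the Boltzmann factor. The constants are not optimised, and we make no claim about standard models such as the Heisenberg model.

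\subsection{Logarithms of Kronecker Products and Marginals}
\label{sec kron}

Let $\E_bX:=q^{-1}(\tr_bX)\otimes I_b$, and define
\[B:=\e^{-\beta H},\qquad V:=\log\E_bB+\beta H.\]
For positive definite matrices, diagonalising each factor gives
\begin{equation}
\label{eqn kron}
\log(A_1\otimes A_2)=\log A_1\otimes I+I\otimes\log A_2
\end{equation}
(Hafner, Linton, and Tang (2018), first lemma of the Supplementary Material). The next lemma lists the consequences we need.

\begin{lemma}
\label{lemma kron}
\begin{enumerate}[(i)]
\item $\log\rho_{-b}-(V-\beta H)$ is a multiple of the identity.
\item Suppose $b\in R$ and $H=H_R\otimes I+I\otimes H'$, where $H_R$ acts on the sites of $R$. Then
\[V=\big(\log\E_b\e^{-\beta H_R}+\beta H_R\big)\otimes I.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For part (i), apply (\ref{eqn kron}) to $\E_bB$, which is a multiple of $\rho_{-b}\otimes I_b$. For part (ii), apply it to $\E_bB=\E_b\e^{-\beta H_R}\otimes\e^{-\beta H'}$. The term $I\otimes\beta H'$ cancels, whatever its size.
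\end{proof}

\begin{lemma}
\label{lemma pinch}
Let $Q$ be an orthogonal projection acting on $b$, and let $\tilde B:=QBQ+(I-Q)B(I-Q)$.
\begin{enumerate}[(i)]
\item $V\geq\log\tilde B+\beta H-2\log q$. In particular, $V\geq-2\log q$.
\item If $Qg\neq0$ and $\xi:=Qg/\|Qg\|$, then
\[\ip{\xi}{(\log\tilde B)\xi}\geq\log\|Qg\|^2-\log\ip{g}{B^{-1}g}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For part (i), $\E_bX$ is the average of $uXu^*$ over the $q^2$ Weyl unitaries $u$ at $b$, one of which is the identity. Also $\tilde B=(B+uBu^*)/2$ with $u=2Q-I$. Hence $\E_bB=\E_b\tilde B\geq q^{-2}\tilde B$, and the logarithm is operator monotone. Taking $Q=I$ gives the second claim.

For part (ii), invert $QBQ$ on the range of $Q$. The operator $B^{1/2}Q(QBQ)^{-1}QB^{1/2}$ is an orthogonal projection, so $Q\tilde B^{-1}Q\leq B^{-1}$. Then
\[\ip{\xi}{(\log\tilde B)\xi}\geq-\log\ip{\xi}{\tilde B^{-1}\xi}\geq-\log\frac{\ip{g}{B^{-1}g}}{\|Qg\|^2},\]
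where the first inequality is Jensen's.
\end{proof}

\subsection{The Model}
\label{sec model}

Let $\mathcal{G}$ be a simple graph on $\Lambda$ of degree at most four, with edge weights $J_e\in(0,1]$. Each vertex has four \emph{ports}. Each edge is assigned one port at each of its ends, and no port serves two edges. A port is a copy of $\mathbb{C}^5$ with orthonormal basis
\[\circ,\quad\mathsf{in}_0,\quad\mathsf{in}_1,\quad\mathsf{out}_0,\quad\mathsf{out}_1.\]
Thus $q=5^4$. A \emph{configuration} is a product of these basis vectors. A vertex is \emph{idle} if all its ports are $\circ$.

For an edge $e=\{v,v'\}$, define an operator $t_{vv'}$ on its two ends. It changes the ports of $e$ at $(v,v')$ from $(\mathsf{out}_0,\mathsf{in}_0)$ to $(\mathsf{out}_1,\mathsf{in}_1)$, provided that no port of $v$ is $\mathsf{in}_0$ and no port of $v'$ is $\mathsf{out}_1$. It annihilates all other configurations. Set
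\begin{equation}
\label{eqn model}
H:=\sum_eh_e,\qquad h_e:=J_e\big(t_{vv'}+t_{vv'}^*+t_{v'v}+t_{v'v}^*\big).
\end{equation}
The operator $h_e/J_e$ exchanges disjoint pairs of configurations and annihilates the rest. So $\|h_e\|=J_e$, and $H$ has zero diagonal. No term changes whether a port is $\circ$, and $h_e$ vanishes when either port of $e$ is $\circ$.

The Hamiltonian of Theorems \ref{thm box} and \ref{thm infinite} is (\ref{eqn model}) on $\mathbb{Z}^2$, with one port per lattice direction and $J_e=1$.

A \emph{wiring} is a subtree of $\mathcal{G}$ consisting of two vertex-disjoint rooted trees $T_-$ and $T_+$, and a path that joins their roots and is otherwise disjoint from them. The site $b$ is an interior vertex of the path. Let $T_-$, the path and $T_+$ have $k$, $m$ and $n$ edges, respectively. Let $\mathcal{E}$ be the set of all $M:=k+m+n$ edges.

Orient $T_-$ towards its root, the path from $T_-$ to $T_+$, and $T_+$ away from its root. Directed paths define a partial order on $\mathcal{E}$. In this order all of $T_-$ precedes the path, and the path precedes all of $T_+$. Interior vertices of the path that come after $b$ are called \emph{downstream}.

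A set $S\subseteq\mathcal{E}$ is a \emph{down-set} if it contains all predecessors of its elements. Define the configuration $|S\rangle$ as follows. Edges of $S$ are \emph{filled}, with $(\mathsf{out}_1,\mathsf{in}_1)$ at their tail and head. Edges of $\mathcal{E}\setminus S$ have $(\mathsf{out}_0,\mathsf{in}_0)$. All remaining ports are $\circ$.

An edge of $\mathcal{E}$ can flip exactly when all edges entering its tail are filled and no edge leaving its head is filled. Therefore
\begin{equation}
\label{eqn sector}
H|S\rangle=\sum_{e\in\mathcal{E}:\ S\triangle\{e\}\text{ is a down-set}}J_e\,|S\triangle\{e\}\rangle.
\end{equation}
The span $\mathcal{K}$ of the vectors $|S\rangle$ is thus invariant, and $H$ has norm at most $M$ on it.

For an edge $e$ of $T_-$ or $T_+$, let $s_e$ be the number of vertices of that tree which $e$ separates from its root. Given $C_0\geq1$, put
\[\alpha:=\frac{1}{4\e^3C_0},\qquad\gamma:=\frac5\alpha\log\frac1\alpha,\]
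and let $D$ be the smallest power of two with $D\geq64\gamma$.

\begin{assumption}
\label{assu wiring}
\begin{enumerate}[(i)]
\item $\prod_{e\in T_+}(s_e/J_e)\leq C_0^n$, $\prod_{e\in T_-}(s_e/J_e)\leq(DC_0)^k$, and $J_e=1$ on the path.
\item The edges of $T_-$ can be partitioned into $k/D$ directed paths.
\item $n/(2D)\leq k\leq n/D$ and $m\leq n/\log n$.
\end{enumerate}
\end{assumption}

Below, ``$n$ large'' means that $n$ exceeds a threshold depending only on $C_0$. In particular we may assume
\begin{equation}
\label{eqn small lower}
k+m\leq\alpha n/4,\qquad M\leq2n.
\end{equation}

\subsection{A Lower Bound for $\Delta_{xy}(\log\rho_{-b})$}
\label{sec rate}

Throughout this subsection, Assumption \ref{assu wiring} holds, $\beta\geq3\gamma$, and $n$ is large. Four lemmas prepare for the bound, which is Lemma \ref{lemma main}. Let $\mu$ be the spectral measure of $H$ in the vector $|\emptyset\rangle$.

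\begin{lemma}
\label{lemma tail}
$\mu\big((2\alpha n,\infty)\big)\geq\alpha^{4n}$.
\end{lemma}

\begin{proof}
A walk of $M$ steps from $\emptyset$ to $\mathcal{E}$ in (\ref{eqn sector}) fills $T_-$, then the path, then $T_+$. A rooted tree with $n$ edges has $n!/\prod_es_e$ orderings of its edges compatible with its orientation (Knuth (1998) Section 5.1.4, Exercise 20). Hence
\begin{align*}
\langle\mathcal{E}|H^M|\emptyset\rangle&=n!\,k!\prod_{e\in T_-\cup T_+}\frac{J_e}{s_e}\geq\Big(\frac{n}{\e C_0}\Big)^{n+k}\Big(\frac{k}{Dn}\Big)^k\geq\Big(\frac{n}{\e C_0}\Big)^M\e^{-2n}\geq(4\alpha n)^M.
\end{align*}
The first inequality is due to Assumption \ref{assu wiring}(i) and $n!\geq(n/\e)^n$. The second is due to Assumption \ref{assu wiring}(iii), which gives $n^m\leq\e^n$ and $(k/(Dn))^k\geq(k/n)^{2k}\geq\e^{-n}$.

The map $|S\rangle\mapsto(-1)^{|S|}|S\rangle$ anticommutes with $H$ on $\mathcal{K}$, so $\mu$ is symmetric. Its support lies in $[-2n,2n]$. Thus
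\[(4\alpha n)^{2M}\leq\int\lambda^{2M}d\mu\leq(2\alpha n)^{2M}+2(2n)^{2M}\mu\big((2\alpha n,\infty)\big).\]
The last measure is therefore at least $\frac12(4^M-1)\alpha^{2M}\geq\alpha^{4n}$.
\end{proof}

\bigskip

Let $Q$ be the projection onto the state $\mathsf{out}_1$ of the port by which the path leaves $b$. It acts on $b$ alone and preserves $\mathcal{K}$. Put $w:=k/\gamma$.

\begin{lemma}
\label{lemma valley}
There are $\lambda_0\geq3\alpha n/4$ and $f,g\in\mathcal{K}$ such that $f$ is a unit vector in the spectral subspace $\{H>\lambda_0\}$ and
\[Qg=-Qf,\qquad\ip{f}{Hf}\geq\lambda_0+\frac w4,\qquad\ip{g}{\e^{\beta H}g}\leq\frac12\e^{\beta\lambda_0}.\]
\end{lemma}

\begin{proof}
Let $Z:=\int\e^{\gamma\lambda}d\mu$ and $d\tilde\mu:=Z^{-1}\e^{\gamma\lambda}d\mu$. By Lemma \ref{lemma tail} and the choice of $\gamma$,
\[Z\geq\e^{2\gamma\alpha n}\alpha^{4n}=\e^{\gamma\alpha n}\alpha^{-n}\geq2\e^{\gamma\alpha n}.\]
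So $\tilde\mu([\alpha n,2n])\geq1/2$, and some $\lambda_*\geq\alpha n$ satisfies $\tilde\mu([\lambda_*,\lambda_*+1])\geq1/(4n)$. Put $\lambda_0:=\lambda_*-w$, which is at least $3\alpha n/4$ by (\ref{eqn small lower}). Define
\[\phi:=(Z\e^{-\gamma\lambda_0})^{-1/2}(H-\lambda_0)^k|\emptyset\rangle.\]
This vector involves only down-sets with at most $k$ elements. All such sets lie in $T_-$, so $Q\phi=0$.

Write $\phi=\phi_++\phi_-$ according to $\{H>\lambda_0\}$ and $\{H\leq\lambda_0\}$. In the variable $u:=\lambda-\lambda_0$, the spectral measure of $\phi$ is $u^{2k}\e^{-\gamma u}d\tilde\mu$. We have
\begin{align}
\|\phi_+\|^2&\geq\frac{w^{2k}\e^{-\gamma(w+1)}}{4n}=\frac{(4/\e)^k}{4n\e^{\gamma}}\Big(\frac w2\Big)^{2k}\geq2\Big(\frac w2\Big)^{2k},\label{eqn top}\\
\int_{0<u\leq w/2}u^{2k}\e^{-\gamma u}d\tilde\mu&\leq\Big(\frac w2\Big)^{2k},\label{eqn middle}\\
\ip{\phi_-}{\e^{\beta(H-\lambda_0)}\phi_-}&\leq\sup_{u\leq0}u^{2k}\e^{(\beta-\gamma)u}=\Big(\frac{2k}{\e(\beta-\gamma)}\Big)^{2k}\leq\Big(\frac w2\Big)^{2k}.\label{eqn bottom}
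\end{align}
Display (\ref{eqn top}) keeps only the contribution of $u\in[w,w+1]$, and its last inequality holds because $k\geq n/(2D)$ and $n$ is large. The last inequality in (\ref{eqn bottom}) is due to $\beta\geq3\gamma$.

Set $f:=\phi_+/\|\phi_+\|$ and $g:=\phi_-/\|\phi_+\|$. Then $Qg=-Qf$. By (\ref{eqn top}) and (\ref{eqn middle}), at least half of the spectral mass of $f$ lies above $\lambda_0+w/2$, which gives the bound on $\ip{f}{Hf}$. Displays (\ref{eqn top}) and (\ref{eqn bottom}) give the bound for $g$.
\end{proof}

\begin{lemma}
\label{lemma psi}
There is a unit vector $\psi\in\mathcal{K}$, in which every edge of $T_-$ and of the path is filled, such that
\[\ip{\psi}{V\psi}\geq\frac{\beta k}{4\gamma}-\frac{48\beta}{\alpha}-2\log q.\]
\end{lemma}

\begin{proof}
We first work in $\mathcal{K}$ and show that the path is almost entirely filled in $f$. Let $e_*$ be the last edge of the path, and let $\Pi$ project onto the down-sets not containing $e_*$. Then $H-h_{e_*}$ commutes with $\Pi$. No edge of $T_+$ can flip on the range of $\Pi$, so $\|(H-h_{e_*})\Pi\|\leq k+m$.

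Let $P$ be the spectral projection onto $\{H>\lambda_0\}$. Then
\[\lambda_0\|\Pi P\|\leq\|\Pi PH\|=\|(H-h_{e_*})\Pi P+\Pi h_{e_*}P\|\leq(k+m)\|\Pi P\|+1,\]
where the first inequality holds because $H^{-1}$ has norm at most $1/\lambda_0$ on the range of $P$. By (\ref{eqn small lower}), $\|\Pi P\|\leq2/(\alpha n)$. Since $I-Q\leq\Pi$ on $\mathcal{K}$,
\[\|(I-Q)f\|\leq\|\Pi f\|\leq\frac{2}{\alpha n}.\]

Define $\psi:=(I-\Pi)f/\|(I-\Pi)f\|$ and $\xi:=Qf/\|Qf\|$. Each is within $4/(\alpha n)$ of $f$. Also $\|Qg\|^2=\|Qf\|^2\geq1/2$. Lemmas \ref{lemma pinch}(ii) and \ref{lemma valley} now give
\[\ip{\xi}{(\log\tilde B)\xi}\geq-\beta\lambda_0.\]
The space $\mathcal{K}$ is invariant under $\tilde B$, and both $\log\tilde B$ and $\beta H$ have norm at most $2\beta n$ on it. Replacing $\xi$ and $f$ by $\psi$, we obtain
\[\ip{\psi}{(\log\tilde B)\psi}\geq-\beta\lambda_0-\frac{32\beta}{\alpha},\qquad\beta\ip{\psi}{H\psi}\geq\beta\lambda_0+\frac{\beta w}{4}-\frac{16\beta}{\alpha}.\]
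Add these two inequalities and apply Lemma \ref{lemma pinch}(i).
\end{proof}

\bigskip

Every vertex outside $T_+$ is in a fixed basis state in $\psi$. For a downstream vertex $x$, let $u_x$ be the unitary on $x$ that exchanges this state with the idle state and fixes the other basis states. Applying $u_x$ cuts the path and restores a Kronecker product structure.

\begin{lemma}
\label{lemma cut}
For every downstream vertex $x$,
\[\ip{u_x\psi}{Vu_x\psi}\leq\beta(2k/D+m).\]
\end{lemma}

\begin{proof}
Let $R$ consist of the vertices of $T_-$ and the path vertices preceding $x$, so $b\in R$. Let $H_R$ be the sum of the terms inside $R$. Let $F$ project onto configurations in which every edge of $\mathcal{G}$ between $R$ and $R^c$ has the state $\circ$ at its port in $R^c$.

The projection $F$ acts on $R^c$ and commutes with every $h_e$, hence also with $\E_bB$. It fixes $u_x\psi$. On its range the terms between $R$ and $R^c$ vanish, so Lemma \ref{lemma kron}(ii) applies there. Moreover $u_x\psi$ is the product of a configuration $\chi$ on $R$ and a vector on $R^c$. Thus
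\begin{equation}
\label{eqn jensen}
\ip{u_x\psi}{Vu_x\psi}=\ip{\chi}{(\log\E_b\e^{-\beta H_R}+\beta H_R)\chi}\leq\log\ip{\chi}{(\E_b\e^{-\beta H_R})\chi},
\end{equation}
where the inequality is due to Jensen's inequality and the zero diagonal of $H_R$.

The last inner product is the average of $\ip{\chi'}{\e^{-\beta H_R}\chi'}$ over configurations $\chi'$ that agree with $\chi$ away from $b$. Consider any configuration reachable from such a $\chi'$ under $H_R$. An edge outside $\mathcal{E}$ has a port $\circ$ at an end other than $b$, so it cannot flip. The filled edges of $T_-$ form a down-set of $T_-$, since this is true of $\chi'$ and is preserved by every flip. Each directed path of Assumption \ref{assu wiring}(ii) therefore has at most one edge that can be filled and at most one that can be emptied.

So at most $2k/D+m$ edges can flip. On the invariant span of the reachable configurations, the row sums of $H_R$, and hence its norm, are at most $2k/D+m$. Substituting this into (\ref{eqn jensen}) proves the lemma.
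\end{proof}

\begin{lemma}
\label{lemma main}
For all distinct downstream vertices $x$ and $y$,
\[\Delta_{xy}(\log\rho_{-b})\geq\frac{\beta k}{32\gamma},\qquad\|\mathcal{I}_{by}\|\geq\frac{\beta k}{16\gamma}.\]
\end{lemma}

\begin{proof}
Write $\langle X\rangle_\zeta:=\ip{\zeta}{X\zeta}$ and define the contrast
\[\Gamma(X):=\langle X\rangle_\psi-\langle X\rangle_{u_x\psi}-\langle X\rangle_{u_y\psi}+\langle X\rangle_{u_xu_y\psi}.\]
It vanishes if $X$ acts trivially on $x$ or on $y$. Hence $|\Gamma(X)|\leq4\Delta_{xy}(X)$, and in particular $|\Gamma(H)|\leq4$. We have
\begin{align*}
\Gamma(\log\rho_{-b})&=\Gamma(V)-\beta\Gamma(H)\\
&\geq\beta\Big(\frac{k}{4\gamma}-\frac{4k}{D}-2m-\frac{48}{\alpha}-4\Big)-4\log q\geq\frac{\beta k}{8\gamma}.
\end{align*}
The equality is due to Lemma \ref{lemma kron}(i). The first inequality is due to Lemmas \ref{lemma psi} and \ref{lemma cut} and to $V\geq-2\log q$. The second holds for large $n$ because $4k/D\leq k/(16\gamma)$, $m=o(k)$ and $\beta\geq1$. This proves the first claim.

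The same estimates give $\langle V\rangle_\psi-\langle V\rangle_{u_y\psi}\geq\beta k/(8\gamma)$. By Lemma \ref{lemma kron}(i), $\mathcal{I}_{by}+V$ acts trivially on $y$. So this difference is at most $2\|\mathcal{I}_{by}\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm box}}
\label{sec pf1}

It remains to place a wiring in the square. The following lemma supplies the trees.

\begin{lemma}
\label{lemma tree}
For $j\geq1$, the grid $\{0,\ldots,2^j-1\}^2$ has a spanning tree rooted at the origin with $\prod_es_e\leq64^n$, where $n=4^j-1$.
\end{lemma}

\begin{proof}
For $0<a<2^j$, let $\val(a)$ be the exponent of $2$ in $a$, and put $\val(0):=j$. Let the parent of $(a_1,a_2)\neq(0,0)$ be $(a_1,a_2-1)$ if $\val(a_1)\geq\val(a_2)$, and $(a_1-1,a_2)$ otherwise. The coordinate being decreased is positive, so this defines a spanning tree.

Call $\max\{\val(a_1),\val(a_2)\}$ the level of a vertex. Passing to the parent preserves a coordinate attaining the maximum, so the level does not decrease. A vertex of level $t<j$ and its descendants therefore form a connected set in which no coordinate is a multiple of $2^{t+1}$. The edge to its parent thus has $s_e\leq4^{t+1}$. This bound is trivial for $t=j$.

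For $1\leq t\leq j$, at most $2^{1-t}4^j-1\leq2^{1-t}n$ non-root vertices have level at least $t$. Hence
\[\sum_e\log s_e\leq\Big(n+\sum_{t=1}^j2^{1-t}n\Big)\log4\leq n\log64.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm box}]
Take $C_0=64$, for which $3\gamma<10^6$. Choose $j$ with $L/4<2^j\leq L/2$, and put $r:=\lfloor L/4\rfloor+1$.

\subsubsection{The trees $T_-$ and $T_+$}

Let $T_+$ be the tree of Lemma \ref{lemma tree}, translated to have root $(r+1,0)$. For $T_-$, take the tree of side $2^j/D$ and dilate it by $D$, so that each edge becomes a straight path of $D$ lattice edges. Then apply the map $(a_1,a_2)\mapsto(-1-a_1,a_2)$. Both trees lie in $\Lambda_L$ and avoid the columns $0,\ldots,r$.

We have $n=4^j-1$ and $k=(4^j-D^2)/D$. Each of the $D$ edges replacing an edge $e$ separates at most $Ds_e$ vertices from the root. So $\prod_{e\in T_-}s_e\leq(64D)^k$, and parts (i) and (ii) of Assumption \ref{assu wiring} hold.

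\subsubsection{The path through $b$, $x$ and $y$}

Label the two sites of part (i) so that $x_1\leq y_1$. Join the points
\[(-1,0),\ (0,0),\ (0,x_2),\ (y_1,x_2),\ (y_1,y_2),\ (r,y_2),\ (r,0),\ (r+1,0)\]
by straight segments. This path never moves left and has at most one vertical segment in each column, so it is self-avoiding. It visits $b$, then $x$, then $y$. Its length is $O(L)$, so Assumption \ref{assu wiring}(iii) holds for large $L$.

\subsubsection{The bounds}

For large $L$ we have $k\geq n/(2D)\geq|\Lambda|/(200D)$. Lemma \ref{lemma main} gives the lower bound in part (i). It also gives the lower bound in part (ii) when $y_1\geq1$. For the other sites $y$, rotate the wiring about the origin.

For the upper bounds, note that $\|H\|\leq2|\Lambda|$. Hence $B$, $\E_bB$, $\E_yB$ and $\E_b\E_yB$ all have logarithms of norm at most $2\beta|\Lambda|$. The normalising constants do not affect $\Delta_{xy}$, and they cancel in $\mathcal{I}_{by}$.
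\end{proof}

\subsection{Proof of Theorem \ref{thm infinite}}
\label{sec pf2}

We use the finite-dimensional case of a standard characterisation of Gibbs states.

\begin{lemma}
\label{lemma eeb}
Let $\sigma$ be a positive definite density matrix and let $G$ be Hermitian. Suppose that for all $A$,
\[\tr(\sigma A^*[G,A])\geq\tr(\sigma A^*A)\log\frac{\tr(\sigma A^*A)}{\tr(\sigma AA^*)}.\]
Then $\log\sigma+G$ is a multiple of the identity.
\end{lemma}

\begin{proof}
The left side is real. For Hermitian $A$ this gives $\tr([G,\sigma]A^2)=0$, so $[G,\sigma]=0$. Choose a common eigenbasis, with eigenvalues $G_i$ and $\sigma_i$. Taking $A=|i\rangle\langle j|$ gives $G_i-G_j\geq\log(\sigma_j/\sigma_i)$. Exchanging $i$ and $j$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm infinite}]
Fix $L\geq L_0$, and let $H$ and $\rho$ refer to $\Lambda_L$. Let $F$ project onto the state in which all sites of $\Lambda_{L+1}\setminus\Lambda_L$ are idle. A KMS state of a spin system is faithful, so $\omega(F)>0$.

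The projection $F$ commutes with every $h_e$ and annihilates the terms that touch these sites. So the infinite-volume dynamics $\tau$ satisfies $\tau_t(FA)=F\e^{itH}A\e^{-itH}$ for $A$ supported in $\Lambda_L$. The KMS identity $\omega(XY)=\omega(Y\tau_{i\beta}(X))$ with $X=F$ gives
\begin{equation}
\label{eqn central}
\omega(FY)=\omega(YF)=\omega(FYF)\quad\text{for all }Y.
\end{equation}
Now fix a local $Y$ supported outside $\Lambda_L$, and put $\ell(A):=\omega(AFYF)$ for $A$ supported in $\Lambda_L$. The KMS identity with $X=FA$ gives $\ell(AA')=\ell(A'\e^{-\beta H}A\e^{\beta H})$. This forces $\ell(A)=\ell(I)\tr(\rho A)$. That is,
\begin{equation}
\label{eqn product}
\omega(F\,AY\,F)=\omega(F)\tr(\rho A)\,\omega_F(Y),\qquad\omega_F(Y):=\frac{\omega(FYF)}{\omega(F)}.
\end{equation}

Suppose that the restriction of $\omega$ to $\mathbb{Z}^2\setminus\{0\}$ is Gibbs for a summable $\Phi$. Let $\bar\Phi_W:=(\mathrm{id}\otimes\omega_F)(\Phi_W)$. It is Hermitian, is supported on $W\cap\Lambda_L$, and has norm at most $\|\Phi_W\|$. So $G:=\sum_{W\cap\Lambda_L\neq\emptyset}\bar\Phi_W$ converges. For $A$ supported in $\Lambda_L\setminus\{0\}$,
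\[\omega\big((FA)^*[\Phi_W,FA]\big)=\omega\big(FA^*[\Phi_W,A]F\big)=\omega(F)\tr\big(\rho_{-b}A^*[\bar\Phi_W,A]\big),\]
where the two equalities are due to (\ref{eqn central}) and (\ref{eqn product}), respectively.

Applying (\ref{eqn eeb}) to $FA$ shows that $\rho_{-b}$ and $G$ satisfy the hypothesis of Lemma \ref{lemma eeb}. Take $x=(1,0)$ and $y=(2,0)$. By Theorem \ref{thm box}(i) and (\ref{eqn any interaction}),
\[c\beta|\Lambda_L|\leq\Delta_{xy}(\log\rho_{-b})=\Delta_{xy}(G)\leq\sum_{W\ni x}\|\Phi_W\|.\]
The right side is finite and does not depend on $L$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm chain}}
\label{sec pf3}

\begin{proof}[Proof of Theorem \ref{thm chain}]
We take $\mathcal{G}$ to be the wiring itself, with $J_{\{v,v'\}}:=\exp(1-|v-v'|^\kappa)$. Define $C_0$ by
\[\log C_0:=\sum_{t\geq0}2^{-t}\big[(t+1)\log2+2^{1+t\kappa}\big],\]
which is finite because $\kappa<1$.

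Consider the following tree on $\{0,\ldots,2^i-1\}$. The root $0$ has the single child $2^{i-1}$. A vertex $a\geq1$ with $\val(a)=t\geq1$ has children $a\pm2^{t-1}$. The edge from a vertex with $\val(a)=t$ to its parent has length $2^t$ and $s_e\leq2^{t+1}$. There are at most $2^{-t}(2^i-1)$ such edges.

Dilate this tree by an integer $d\geq1$ as follows. Replace the edge from a parent $p$ to its child $a$ by a jump from $dp$ to $d(a-1)+1$, followed by unit steps up to $da$. The jump has length at most $2d\cdot2^t$. The result is a spanning tree of $\{0,\ldots,d(2^i-1)\}$ of degree at most three, and
\[\sum_e\log\frac{s_e}{J_e}\leq d(2^i-1)(\log d+\log C_0).\]

Let $T_+$ be this tree with $d=1$ and $i=j$. Let $T_-$ be its mirror image with $d=D$ and $2^i=2^j/D^2$. Place $T_-$ to the left of $T_+$, and join the roots by $m=\lfloor n/\log n\rfloor$ unit edges. Let $b$ be the first interior vertex of this path.

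Assumption \ref{assu wiring} holds for large $j$, and the chain has $N=M+1\leq2n$ sites. The $m-2\geq N/(4\log N)$ sites following $b$ are downstream, and $k\geq N/(4D)$. Lemma \ref{lemma main} gives the theorem with $\beta_0=3\gamma$.
\end{proof}

\subsection{Miscellaneous Results}
\label{sec misc}

The first result is a standard consequence of operator monotonicity. It shows which hypotheses the growth in Theorem \ref{thm box} requires.

\begin{lemma}
\label{lemma upper}
For any $H$, let $\Xi:=\max_u\|\e^{\beta H/2}u\e^{-\beta H/2}\|$, where $u$ ranges over the unitaries at $b$. Then $-2\log q\leq V\leq2\log\Xi$.
\end{lemma}

\begin{proof}
We have $uBu^*\leq\Xi^2B$ for each $u$, so $\E_bB\leq\Xi^2B$. Take logarithms. The lower bound is Lemma \ref{lemma pinch}(i).
\end{proof}

For bounded finite-range interactions, $\Xi$ is bounded uniformly in $\Lambda$ in three cases: commuting terms, one dimension (Araki (1969)), and small $\beta$ (Bratteli and Robinson (1997) Theorem 6.2.4). Hence non-commutativity, a second dimension and a lower bound on $\beta$ are each necessary in Theorem \ref{thm box}. In our model, $\Delta_{xy}(\log\rho_{-b})$ is bounded at high temperature and of volume order at low temperature.

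\begin{example}
The spin need not be discarded. Depolarise it with probability $p\in(0,1]$. Since
\[p\,\E_bB\leq(1-p)B+p\,\E_bB\leq q^2\,\E_bB,\]
the logarithm of the middle term is within $\log(q^2/p)$ of $\log\E_bB$. So the lower bound of Theorem \ref{thm box}(i), less $\log(q^2/p)$, holds after arbitrarily weak noise on one spin.
\end{example}

\begin{example}
The Hamiltonian can be a small perturbation of a Kronecker sum. Let $N_v$ project onto the non-idle states of $v$, and replace $H$ by $H+\theta\sum_vN_v$ with $\theta>0$. Each $N_v$ commutes with $H$, so $\E_bB$ is replaced by the product of the commuting factors
\[\exp\Big(-\beta\theta\sum_{v\neq b}N_v\Big)\qquad\text{and}\qquad\E_b\big(\e^{-\beta\theta N_b}B\big).\]
The logarithm of the first factor is a Kronecker sum and does not affect $\Delta_{xy}$. The second factor lies between $\e^{-\beta\theta}\E_bB$ and $\E_bB$. Thus $\Delta_{xy}(\log\rho_{-b})\geq c\beta|\Lambda|-\beta\theta$ for every $\theta$.
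\end{example}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Araki, H. (1969): ``Gibbs States of a One Dimensional Quantum Lattice,'' \emph{Communications in Mathematical Physics}, 14, 120--157.
\item Bakshi, A., A. Liu, A. Moitra, and E. Tang (2025): ``A Dobrushin Condition for Quantum Markov Chains: Rapid Mixing and Conditional Mutual Information at High Temperature,'' arXiv:2510.08542.
\item Bilgin, E., and D. Poulin (2010): ``Coarse-Grained Belief Propagation for Simulation of Interacting Quantum Systems at All Temperatures,'' \emph{Physical Review B}, 81, 054106.
\item Bluhm, A., \'A. Capel, and A. P\'erez-Hern\'andez (2024): ``Strong Decay of Correlations for Gibbs States in Any Dimension,'' arXiv:2401.10147.
\item Bouch, G. (2015): ``Complex-Time Singularity and Locality Estimates for Quantum Lattice Systems,'' \emph{Journal of Mathematical Physics}, 56, 123303.
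\item Bratteli, O., and D. W. Robinson (1997): \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer.
\item Burke, P. C., G. Nakerst, and M. Haque (2024): ``Structure of the Hamiltonian of Mean Force,'' \emph{Physical Review E}, 110, 014111.
\item Chen, C.-F., and C. Rouz\'e (2025): ``Quantum Gibbs States Are Locally Markovian,'' arXiv:2504.02208.
\item Feynman, R. P. (1985): ``Quantum Mechanical Computers,'' \emph{Optics News}, 11, 11--20.
\item Hafner, C. M., O. B. Linton, and H. Tang (2018): ``Estimation of a Multiplicative Correlation Structure in the Large Dimensional Case,'' with Supplementary Material, arXiv preprint.
\item Hakoshima, H., A. Iwaki, and N. Yoshioka (2026): ``Polylog-Depth Quantum Thermal Simulation via Local Recovery Channels,'' arXiv:2609.39674.
\item Kim, A. D., T. H. Yang, and J. Y. Lee (2026): ``High-Temperature Gibbs States Are Uniformly Markovian and Trivial,'' arXiv:2611.26626.
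\item Knuth, D. E. (1998): \emph{The Art of Computer Programming, Volume 3}, 2nd ed., Addison-Wesley.
\item Kuwahara, T. (2024): ``Clustering of Conditional Mutual Information and Quantum Markov Structure at Arbitrary Temperatures,'' arXiv:2407.05835.
\item Kuwahara, T., K. Kato, and F. G. S. L. Brand\~ao (2020): ``Clustering of Conditional Mutual Information for Quantum Gibbs States above a Threshold Temperature,'' \emph{Physical Review Letters}, 124, 220601.
\item Scalet, S. O., \'A. Capel, A. N. Chowdhury, H. Fawzi, O. Fawzi, I. H. Kim, and A. Tikku (2025): ``Classical Estimation of the Free Energy and Quantum Gibbs Sampling from the Markov Entropy Decomposition,'' arXiv:2504.17405.
\item van Enter, A. C. D., R. Fern\'andez, and A. D. Sokal (1993): ``Regularity Properties and Pathologies of Position-Space Renormalization-Group Transformations,'' \emph{Journal of Statistical Physics}, 72, 879--1167.
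\item Yang, T. H. (2026): ``Improved Estimate of Local Markovianity for Quantum Gibbs States,'' arXiv:2609.38007.
\end{list}

\end{document}
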